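\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm i}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large {\bf Noether Charges and Universality of}}\\[4pt]
{\Large {\bf Shear Stress Fluctuations to All Orders}}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

The ratio $\eta/s=1/(4\pi)$ for AdS planar black holes is known to follow from the Noether charge of a global scaling symmetry. This ratio fixes the variance of the time-integrated shear stress. In this paper we extend the universality to all higher cumulants. For Einstein gravity with general neutral matter, we show that the generalized Smarr relation on the Schwinger-Keldysh geometry is a closed differential equation for the generating function of the stress cumulants. The equation contains no parameter of the theory, and it determines every shear cumulant from those of the pressure. Its lowest order is the KSS ratio. At the next order it gives the fourth shear cumulant in terms of the bulk viscosity and the sound speed, and it shows that the combination in Buchel's bulk viscosity bound is a third cumulant. We also obtain these two cumulants for charged black holes, and we work out three examples.

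\thispagestyle{empty}
\pagebreak
\tableofcontents

\section{Introduction}

Through the AdS/CFT correspondence \cite{mal,gkp,wit}, transport in strongly coupled plasmas can be studied by perturbing black holes. The best known outcome is the relation \cite{pss,kss}
\be
\frac{\eta}{s}=\frac1{4\pi}\label{kss}
\ee
between shear viscosity and entropy density, which holds for large classes of isotropic black holes in two-derivative gravity \cite{buchelliu,iqballiu}. An explanation in terms of symmetry was found for Einstein-Maxwell-Dilaton theories in \cite{llp}, and was carried over to general matter in \cite{liu}. The radial Lagrangian of a planar black hole is invariant under a rescaling of time and space. The associated Noether charge gives the generalized Smarr relation, and it also controls the shear perturbation at first order in the frequency.

One may ask whether (\ref{kss}) is the first of a series of universal statements. Going to higher order in gradients leads to the Haack-Yarom relation \cite{hy,kp}. Here we go instead to higher order in the fluctuations. By the Green-Kubo formula, $\eta$ measures the variance of the shear stress integrated over a long time, and the higher cumulants of this quantity can be computed on the gravitational Schwinger-Keldysh geometry \cite{gcl,jlr}. Recently this geometry was used to derive the effective action of the neutral conformal fluid at quadratic order \cite{bdd} and at cubic order \cite{busun,acv}. Earlier, the nonlinear problem with two homogeneous boundaries was solved in pure gravity in order to obtain the ideal fluid action \cite{cglw,dhp}. Geometries with different couplings on two boundaries have also been studied in connection with the double cone wormhole \cite{cj,cim}, and a hydrodynamic treatment of the corresponding decay was given in \cite{ws}. As far as we know, no relation for the higher stress cumulants that is independent of the matter content has been obtained.

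In this paper we derive such relations at every order. Consider a plasma of energy $E$ in $n$ spatial dimensions, and evolve it with the Hamiltonian of a strained torus. Let $u$ be the trace of the strain and $\xi$ the square of its traceless part. The survival amplitude behaves at late times as $e^{-\im(\cE-E)t}$, and the complex energy $\cE$ generates the zero-frequency cumulants of the stress. Our main result is that, for any neutral matter,
\be
\cE-\partial_u\cE=2\Big(\im\pi-\frac un-\log\partial_E\cE\Big)\,\partial_\xi\cE\,.\label{main}
\ee
Neither Newton's constant nor any coupling appears here, and conformal symmetry is not assumed. At $u=\xi=0$ the equation reduces to (\ref{kss}). In general it expresses the shear cumulant of order $2m$ through the pressure cumulants of order at most $m$. We work at leading order in the large $N$ expansion, within the holographic prescription stated in section 2.2.

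Our plan is the following. In section 2 we derive (\ref{main}) for minimally coupled matter, with isotropic or anisotropic subspaces, and extract its consequences. A non-minimally coupled scalar is added in section 3. In section 4 we turn to charged black holes, for which (\ref{main}) does not hold, and compute their leading non-Gaussian cumulants by a second method. Section 5 contains the examples, and we conclude in section 6.

\section{Einstein Gravity with General Minimally Coupled Matter}

We work in $n+2$ dimensions with $n\ge2$, and set $16\pi G$ and the AdS radius to one. The action is
\be
\int d^{n+2}x\,\sqrt{-g}\,\big[R+M(\Phi,\nabla\Phi,g_{\mu\nu})\big]\,,\label{action}
\ee
supplemented by the Gibbons-Hawking term and the counterterms. The matter Lagrangian $M$ is analytic in the fields and has no derivatives of the metric. We suppose that there is an asymptotically AdS planar black hole with temperature $T>0$. Its explicit form will never be needed.

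\subsection{The Generating Function}

We place the boundary theory on a large flat torus whose coordinates have unit period. Let $H_1$ and $H_2$ be the Hamiltonians for the spatial metrics $V^{2/n}\delta_{ij}$ and $V^{2/n}(e^{2\gamma})_{ij}$, with the same couplings. We split the constant symmetric strain $\gamma$ as
\be
\gamma=\frac un\,{\bf 1}+\sigma\,,\qquad \tr\sigma=0\,,\qquad \xi\equiv\tr\sigma^2\,.
\ee
Let $\Omega_E$ be the microcanonical density matrix of $H_1$ with energy $E$, zero momentum and fixed charges. The survival, or Loschmidt, amplitude \cite{peres} is
\be
\cA(t)=\tr\big(\Omega_E\,e^{\im H_1t}e^{-\im H_2t}\big)\,,\qquad
\log\cA=-\im\,(\cE-E)\,t+{\cal O}(t^0)\,,\label{amp}
\ee
where the second equation defines $\cE(E,u,\sigma)$ at late times. Since $H_2-H_1=-\int T^{ij}\gamma_{ij}+{\cal O}(\gamma^2)$, the Taylor coefficients of $\cE$ are the connected time-ordered correlators of the stress at zero frequency and momentum. They include contact terms, which are fixed by the exponential form of the metric. We shall call these coefficients the cumulants.

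At second order, the real part of $\cE$ is the adiabatic response of the fluid, and the imaginary part is given by the Green-Kubo formulae. Thus
\be
\cE=E_{\rm eq}(S,Ve^u)-\im\,TV\,(2\eta\,\xi+\zeta u^2)+{\cal O}(\gamma^3)\,,\label{kubo}
\ee
where $E_{\rm eq}(S,V)$ is the equilibrium energy, $S=sV$ is the initial entropy and $\zeta$ is the bulk viscosity. It is often convenient to remove the thermodynamic terms by introducing a complex entropy shift $z$,
\be
\cE=E_{\rm eq}(Se^z,Ve^u)\,,\qquad z=-\frac{\im}{s}\,(2\eta\,\xi+\zeta u^2)+{\cal O}(\gamma^3)\,.\label{zdef}
\ee

\subsection{Isotropic Subspace}

We consider static homogeneous configurations,
\be
ds^2=dr^2-a^2dt^2+b^2h_{ij}\,dx^idx^j\,,\qquad \det h=1\,,\label{ansatz}
\ee
where $a=e^\alpha$, $b=e^\beta$, $h_{ij}$ and $\Phi$ depend only on $r$. As in \cite{liu}, we require that the matter does not single out any spatial direction, in the sense that $M$ is independent of $h_{ij}$ on this ansatz. Scalars are of this type, and so are massless or massive vectors with only a time component. We introduce a radial coordinate $\rho$ by
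\be
d\rho=\frac{dr}{ab^n}\,,
\ee
and denote $d/d\rho$ by a dot. The reduced Lagrangian is then
\be
L=2n\,\dot\alpha\dot\beta+n(n-1)\dot\beta^2-\tr K^2+a^2b^{2n}M\,,\qquad K=\tfrac12h^{-1}\dot h\,,\label{lag}
\ee
and the remaining Einstein equation states that its Hamiltonian vanishes. The conformal boundary lies at finite $\rho$, which we choose to be $\rho=0$. There $a\simeq Ne^r$ and $b\simeq V^{1/n}e^r$, where $N$ is the boundary lapse. For a black hole with $b=b_0$ on the horizon we have $S=4\pi b_0^n$. The horizon is at $\rho\to-\infty$, where
\be
\dot\alpha\ \to\ j=\tfrac12NTS\,.\label{j}
\ee

We now state the prescription for $\cE$. The amplitude (\ref{amp}) is a path integral with a backward branch 1 and a forward branch 2. Its dual \cite{gcl,jlr} is a complex solution on a radial contour that comes in from boundary 1, encircles the horizon and goes out to boundary 2. Differentiating (\ref{amp}) shows that $\cE$ is the value of $H_2$ on branch 2, while $H_1=E$ on branch 1. Each energy is conserved along its own branch, so both can be measured far from the ends of the time contour. We assume that transients have decayed there, as one does for any Kubo formula, so that the solution has the form (\ref{ansatz}). The ingoing coordinates of \cite{gcl} then differ from ours only by an $r$-dependent shift of $t$. We also assume that this solution has a unique expansion in powers of the strain. For canonical scalars and gauge fields, we shall derive the last property in section 4 from the non-degeneracy of the black hole.

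Encircling the horizon once sends $a^2$ to $e^{2\pi\im}a^2$. The orientation is the retarded one, for which $\cA$ decays. The coordinate $\rho$ runs from $0$ to a complex value $\Delta\rho$, and the boundary conditions are
\be
\begin{aligned}
\rho\to0:&\qquad a\simeq N_1e^r\,,& b&\simeq V^{1/n}e^r\,,& h&={\bf 1}\,,\\
\rho\to\Delta\rho:&\qquad a\simeq e^{\im\pi}N_2\,e^r\,,& b&\simeq V_2^{1/n}e^r\,,& h&=e^{2\sigma}\,.
\end{aligned}\label{bc}
\ee
Here $V_2=Ve^u$, $r$ is the outward proper distance on each sheet, and the matter sources are the same on the two boundaries. The ratio $N_2/N_1$ is not prescribed. Indeed, the projection onto energy $E$ is an integral over an additional evolution by $H_1$, so that we fix the energy of branch 1 in place of its duration. Without strain, all fields of the black hole are analytic in $a^2\sim e^{2j\rho}$, and hence
\be
N_1=N_2=N\,,\qquad \Delta\rho=\frac{\im\pi}{j}=\frac{2\pi\im}{NTS}\,.\label{period}
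\ee

The Lagrangian (\ref{lag}) has a global $SL(n)$ symmetry acting on $h$. Its Noether charge is the constant traceless matrix $Q=K$. It follows that $h=e^{2Q\rho}$, and (\ref{bc}) gives the exact relation
\be
\sigma=Q\,\Delta\rho\,.\label{Qrel}
\ee

Next, let $I$ be the renormalized on-shell action per unit coordinate time. The contour avoids the horizon and the Hamiltonian vanishes, so the variation of $I$ comes only from the two boundaries. At fixed $V$ and fixed matter sources,
\be
\delta I=E\,\delta N_1-\cE\,\delta N_2+N_2P_2V_2\,\delta u-2\,\tr(Q\,\delta\sigma)\,,\label{dI}
\ee
where $P_2$ is the mean pressure on boundary 2. The last term is the boundary term $-\tr(Kh^{-1}\delta h)$ of (\ref{lag}), in which we used that $Q$ commutes with $\sigma$. A rescaling of $t$ multiplies $N_1$, $N_2$ and $I$ by a common factor. Applying (\ref{dI}) to this variation gives $I=N_1E-N_2\cE$. Substituting this back, and using (\ref{Qrel}), we obtain the first law of the two-sheeted geometry,
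\be
N_2\,d\cE=N_1\,dE-N_2P_2V_2\,du+\frac{d\xi}{\Delta\rho}\,.\label{first}
\ee

This has two consequences for all matter of the above type, whether charged or not. First, $\cE$ depends on $\sigma$ only through $\xi$. Rotational symmetry alone would also allow $\tr\sigma^3,\dots,\tr\sigma^n$. Thus every cumulant with an odd number of shear stresses vanishes, and each of the others has a single tensor structure. Second, we can read off
\be
\partial_E\cE=\frac{N_1}{N_2}\,,\qquad \partial_u\cE=-P_2V_2\,,\qquad \partial_\xi\cE=\frac1{N_2\,\Delta\rho}\,.\label{derivs}
\ee
At zero strain, (\ref{period}) gives $\partial_\xi\cE=TS/(2\pi\im)$. Comparison with (\ref{kubo}) yields $\eta/s=1/(4\pi)$, which is the result of \cite{liu}.

\subsection{The Universal Equation}

We now make use of the scaling symmetry of \cite{llp,liu},
\be
b\to\lambda b\,,\qquad a\to\lambda^{-n}a\,.\label{scaling}
\ee
We call the matter neutral if all its fields have weight zero under (\ref{scaling}), so that the matter term in (\ref{lag}) and the counterterms depend on $a$ and $b$ only through $ab^n$. This covers any number of scalars, with arbitrary potential and kinetic terms. With $W=\alpha+n\beta$, the Lagrangian becomes
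\be
L=\frac n{n+1}\,\dot W^2-\frac n{n+1}\,(\dot\alpha-\dot\beta)^2-\tr K^2+e^{2W}M\,,\label{lag2}
\ee
and the Noether charge is
\be
J=\dot\alpha-\dot\beta\,.
\ee

The charge can be evaluated in two ways. On boundary 2, the quantities $-N_2\cE$ and $nN_2P_2V_2$ are the renormalized momenta conjugate to $\alpha$ and $\beta$. The counterterms cancel in the combination
\be
N_2\,(\cE+P_2V_2)=\frac1n\frac{\partial L}{\partial\dot\beta}-\frac{\partial L}{\partial\dot\alpha}=2J\,.\label{smarr}
\ee
For an unstrained black hole $J=j$, and this is the Smarr relation $E+PV=TS$. On the other hand, we can integrate the constant $J$ along the whole contour. The boundary conditions (\ref{bc}) give
\be
J\,\Delta\rho=\im\pi+\log\frac{N_2}{N_1}-\frac un\,.\label{Jrel}
\ee
We eliminate $J$ between (\ref{smarr}) and (\ref{Jrel}), and then eliminate $N_1/N_2$, $P_2$ and $\Delta\rho$ by means of (\ref{derivs}). The result is
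\be
\boxed{\ \cE-\partial_u\cE=2\Big(\im\pi-\frac un-\log\partial_E\cE\Big)\,\partial_\xi\cE\,.\ }\label{pde}
\ee
No expansion in the strain was made in this derivation, and the back-reaction on the metric and the matter is fully included.

At zero strain the bracket in (\ref{pde}) equals $\im\pi$, so the equation can be solved for $\partial_\xi\cE$. The resulting expression contains one $u$-derivative and no $\xi$-derivative. By induction on $m$, the coefficient of $u^l\xi^m$ in $\cE$ is therefore a universal function of the coefficients of $u^0,\dots,u^{l+m}$ in $\cE|_{\xi=0}$ and of their $E$-derivatives. In particular, {\it the shear cumulant of order $2m$ is determined by the pressure cumulants of order at most $m$.} For $m=1$ the only input is the pressure itself, and the relation reads $4\pi T\eta V=E+PV$.

Let us work out the next order. For a neutral plasma $T$ is a function of $s$, and $c_s^2=d\log T/d\log s$. In terms of $z$, defined in (\ref{zdef}), equation (\ref{pde}) becomes
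\be
1-\partial_uz=2\Big[\im\pi-\frac un-z-\log\frac{T(se^{z-u})}{T(s)}-\log\big(1+S\partial_Sz\big)\Big]\partial_\xi z\,.\label{pdez}
\ee
We expand
\be
z=\frac{\xi}{2\pi\im}+z_{20}\,u^2+z_{11}\,u\xi+z_{02}\,\xi^2+\cdots\,,\qquad z_{20}=\frac1{4\pi\im}\,\frac\zeta\eta\,,\label{zexp}
\ee
where the omitted terms are at least cubic in $(u,\xi)$. The coefficient of $\xi$ is a constant, so $S\partial_Sz$ is quadratic. To first order the bracket in (\ref{pdez}) is then $\im\pi+(c_s^2-1/n)u-(1+c_s^2)\xi/(2\pi\im)$. The terms linear in $u$ and in $\xi$ give
\be
-2z_{20}=2\pi\im\,z_{11}+\frac{c_s^2-1/n}{\im\pi}\,,\qquad
-z_{11}=4\pi\im\,z_{02}+\frac{1+c_s^2}{2\pi^2}\,,
\ee
whose solution is
\begin{align}
z_{11}&=\frac1{4\pi^2}\Big[\frac\zeta\eta-2\Big(\frac1n-c_s^2\Big)\Big]\,,\label{z11}\\
z_{02}&=\frac{\im}{16\pi^3}\Big[\frac\zeta\eta+4c_s^2+\frac{2(n-1)}n\Big]\,.\label{z02}
\end{align}

The third cumulant of one pressure and two shear stresses has the real part ${\rm Re}\,\partial_u\partial_\xi\cE=TS\,z_{11}$. The bound $\zeta/\eta\ge2(1/n-c_s^2)$ proposed by Buchel \cite{buchel} is thus equivalent to the non-negativity of this quantity. We do not claim that the bound holds, and counterexamples are known \cite{buchel2}. Equation (\ref{z02}) gives the decay rate of $|\cA|$ under a pure shear,
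\be
-{\rm Im}\,\cE=\frac{TS}{2\pi}\,\xi\,\Big\{1-\frac{\xi}{8\pi^2}\Big[\frac\zeta\eta+4c_s^2+\frac{2(n-1)}n\Big]+{\cal O}(\xi^2)\Big\}\,.
\ee
In a stable plasma the square bracket is at least $2(n-1)/n$, so the shear noise is never Gaussian.

There is also a family of strains for which $\cE$ is the same in all theories. Let $\bar a$, $\bar b$, $\bar\Phi$ describe the black hole, with $N=V=1$. Then $f\equiv\bar a^2/\bar b^2=e^{2j\rho}$. By (\ref{lag2}), the charges enter the equations for $W$ and $\Phi$, including the constraint, only through $\frac n{n+1}J^2+\tr Q^2$. We may change $J$ and $Q$ while keeping this sum and the functions $W$ and $\Phi$ fixed. In a basis in which $Q$ is diagonal, the new solution is
\be
ds^2=dr^2+\bar b^2\Big(-f^{p_0}dt^2+\sum_if^{p_i}dx_i^2\Big)\,,\qquad \Phi=\bar\Phi\,,\qquad
\sum_{\mu=0}^np_\mu=\sum_{\mu=0}^np_\mu^2=1\,.\label{kasner}
\ee
Transformations of this kind go back to Buchdahl \cite{buchdahl}, and for pure gravity (\ref{kasner}) is the known AdS Kasner metric \cite{ren}. Around the contour $f\to e^{2\pi\im}f$, while $\bar b$ and $\bar\Phi$ return to their values. Hence (\ref{bc}) holds with $\gamma=\im\pi\,{\rm diag}(p_1,\dots,p_n)$ and $N_2/N_1=e^{\im\pi(p_0-1)}=e^{-u}$. The momenta also return to their values, so that $N_2\cE=N_1E$. Eliminating $p_0$ from the two conditions in (\ref{kasner}), we find
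\be
\cE=e^uE\qquad\hbox{whenever}\qquad \tr\gamma^2+(\tr\gamma)^2=2\pi\im\,\tr\gamma\,.\label{quadric}
\ee
On this complex quadric the energy density is unchanged, for every potential and at every temperature. As a check, the quadric is $\xi=2\pi\im u-(n+1)u^2/n$. Differentiating $\cE=e^uE$ along it, and using $\partial_E\cE=e^u$, reproduces (\ref{pde}).

\subsection{Anisotropic Subspace}

Following \cite{liu}, we next allow two uniform subspaces of dimensions $n_x$ and $n_y$,
\be
ds^2=dr^2-a^2dt^2+b^2h_{ij}\,dx^idx^j+c^2\tilde h_{kl}\,dy^kdy^l\,,\qquad \det h=\det\tilde h=1\,.
\ee
We require that $M$ is independent of $h$ and $\tilde h$, and that the matter has weight zero under $b\to\lambda b$, $a\to\lambda^{-n_x}a$. No condition is imposed on the scaling of the $y$-space. For example, the matter may include a linear axion along $y$ when $n_y=1$, a magnetic field filling the $y$-space when $n_y=2$, or a form potential proportional to $dt\wedge dx^1\wedge\dots\wedge dx^{n_x}$.

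We let $u$ be the change in the logarithm of the volume of the $x$-space. We shear the two subspaces by traceless matrices $\sigma$ and $\tilde\sigma$, and put $\xi=\tr\sigma^2+\tr\tilde\sigma^2$. With $d\rho=dr/(ab^{n_x}c^{n_y})$, the reduced Lagrangian is
\be
L=-\frac{n_x}{n_x+1}\,(\dot\alpha-\dot\beta)^2-\tr K^2-\tr\tilde K^2+L_0\,,
\ee
where $\tilde K=\frac12\tilde h^{-1}\dot{\tilde h}$, and $L_0$ involves only $ab^{n_x}$, $c$ and $\Phi$. Thus $J$, $K$ and $\tilde K$ are constant, and (\ref{Qrel}) holds for each subspace. Equations (\ref{first}) and (\ref{smarr}) are unchanged if $P_2$ denotes the mean pressure in the $x$-space, and $n$ is replaced by $n_x$ in (\ref{Jrel}). We conclude that (\ref{pde}) holds with $n\to n_x$. Strains that mix the two subspaces are not covered by this statement.

\section{Including a Non-minimally Coupled Scalar}

We now replace $R$ in (\ref{action}) by $\kappa(\phi)R$, where $\kappa$ is positive on the black hole background and the scalar $\phi$ has weight zero. The appropriate radial coordinate is given by $d\rho=dr/(\kappa\,ab^n)$, and we find
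\be
L=\frac n{n+1}\,\dot W^2+2\,\frac{\dot\kappa}{\kappa}\,\dot W-\frac n{n+1}\,(\dot\alpha-\dot\beta)^2-\tr K^2+\kappa\,e^{2W}M\,.
\ee
The entropy becomes $S=4\pi\kappa_0b_0^n$, where $\kappa_0$ is the horizon value of $\kappa$, so that (\ref{j}) keeps its form. The new term involves only $W$ and $\phi$. It does not affect the charges $Q$ and $J$, and it cancels in the difference of momenta (\ref{smarr}). Therefore (\ref{first}) remains valid, and for neutral matter so do (\ref{pde}) and its consequences (\ref{z11}), (\ref{z02}) and (\ref{quadric}).

\section{Including Gauge Fields}

For a charged black hole the scaling charge has a matter contribution, and (\ref{Jrel}) fails. In this section we match the two sheets near the horizon instead. The method applies also at zero charge, where it provides an independent check of (\ref{z11}) and (\ref{z02}). We take
\be
M=-\tfrac12(\partial\phi)^2-{\cal V}(\phi)-\tfrac14Z_{AB}(\phi)\,F^A_{\mu\nu}F^{B\mu\nu}\,,
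\ee
where $\phi$ is a vector of scalar fields, and sums over its components are implied. The electric charges $q_A=Z_{AB}\dot A^B_t/a^2$ are constant along the contour, and we hold them fixed by a Legendre transformation. Writing $w=n\beta$ and $c_n=(n-1)/n$, we have
\be
L=2\dot\alpha\dot w+c_n\dot w^2-\tr K^2-\tfrac12\dot\phi^2-e^{2\alpha}U\,,\qquad U=e^{2w}{\cal V}+\tfrac12\,q\,Z^{-1}q\,.
\ee

We first study a single sheet, with its boundary at $\rho=0$. As ${\rm Re}\,\rho\to-\infty$ the factor $e^{2\alpha}$ switches off the forces, and
\be
\alpha\simeq\alpha_0+j\rho\,,\qquad w\simeq w_0+\nu j\rho\,,\qquad \phi\simeq\phi_0+\chi j\rho\,.\label{asym}
\ee
These data determine the solution. Integrating the equations iteratively gives, at each order in $\nu$ and $\chi$, a series in $e^{2j\rho}$ with coefficients polynomial in $\rho$. The constraint requires
\be
\frac{\tr Q^2}{j^2}=2\nu+c_n\nu^2-\tfrac12\chi^2\equiv y\,.\label{constraint}
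\ee
The regular black holes have $\nu=\chi=0$. We assume that the black hole is non-degenerate, meaning that the map from its horizon data to $E$, $V$, $N$ and the couplings has an invertible derivative, up to coordinate and Weyl transformations. By the implicit function theorem, the solutions with given couplings are then labelled by $(E,V,N,\nu,\chi)$, order by order in $\nu$ and $\chi$.

The on-shell Lagrangian is $-2e^{2\alpha}U$, so the action $I_1$ of one sheet converges at $\rho\to-\infty$. Its variation is
\be
\delta I_1=-E\,\delta N+NP\,\delta V-2j\nu\,\delta\alpha_0-2j(1+c_n\nu)\,\delta w_0+j\chi\,\delta\phi_0\,.\label{dI1}
\ee
The terms proportional to $\rho$ at the lower limit add up to the variation of the constraint (\ref{constraint}), and so cancel. A rescaling of $t$ multiplies $I_1$, $N$, $j$ and $e^{\alpha_0}$ by a common factor, which implies $I_1=-NE-2j\nu$. Substituting this into (\ref{dI1}), and defining
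\be
\Lambda=\alpha_0-\log j+c_nw_0\,,\qquad \Sigma=w_0+\nu(\Lambda-1)-\tfrac12\chi\,\phi_0\,,\label{Sigma}
\ee
we obtain
\be
d\Sigma=\frac N{2j}\,(dE+P\,dV)+\Lambda\,d\nu-\tfrac12\phi_0\,d\chi\,.\label{dSigma}
\ee
Hence $\Sigma$ is a function of $(E,V,\nu,\chi)$, with the expansion
\be
\Sigma=\log\frac S{4\pi}+\nu\,\Lambda_H-\tfrac12\chi\,\phi_H+{\cal O}(\nu^2,\nu\chi,\chi^2)\,.\label{Sigmaexp}
\ee
Here $S$, $\Lambda_H$ and the horizon value $\phi_H$ refer to the regular black hole with the same $E$ and $V$.

To compute $\Lambda_H$, we use the scaling charge of \cite{llp}, which for this black hole reads $\dot\alpha-\dot\beta-\frac12q_AA^A_t=j$ in the gauge where $A_t^A$ vanishes on the horizon. Integrating from the horizon to the boundary determines $\alpha_0-w_0/n$. Together with (\ref{j}), this gives
\be
\Lambda_H=-\log\big(2\pi TV^{1/n}\big)+\Xi\,,\qquad \Xi=-\frac12\int_{r_0}^\infty\frac{q_AA^A_t}{ab^n}\,dr\,,\label{LambdaH}
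\ee
where $r_0$ is the position of the horizon.

We can now join the two sheets. Sheet 2 is the same analytic solution as sheet 1, expressed in terms of $\rho-\Delta\rho$ and $\alpha-\im\pi$. By (\ref{asym}) it has the same $j$, $\nu$ and $\chi$. The equality of $j$ only fixes $N_2/N_1$. Let $\Delta$ denote the value on sheet 2 minus that on sheet 1, and put $\ell=j\Delta\rho$. The remaining conditions, including (\ref{Qrel}), are
\be
\Delta\Lambda=(1+c_n\nu)\,\ell-\im\pi\,,\qquad \Delta\phi_0=\chi\ell\,,\qquad \xi=y\,\ell^2\,,\qquad \Delta w_0=\nu\ell\,.\label{match}
\ee
Consider the function
\be
\cW=\Sigma(\cE,Ve^u,\nu,\chi)-\Sigma(E,V,\nu,\chi)+\im\pi\nu-\frac{\ell\,y}2-\frac{\xi}{2\ell}\,,\label{W}
\ee
with $y$ given by (\ref{constraint}). By (\ref{dSigma}), the first three equations in (\ref{match}) state that $\cW$ is stationary in $\nu$, $\chi$ and $\ell$. When they hold, (\ref{Sigma}) gives $\cW=\Delta w_0-\nu\ell$. The last equation is therefore $\cW=0$.

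At zero strain the solution is $\cE=E$, $\nu=\chi=0$, $\ell=\im\pi$. At this point
\be
\partial_\ell^2\cW=0\,,\qquad \partial_\ell\partial_\nu\cW=-1\,,\qquad \partial_\chi^2\cW=\tfrac{\im\pi}2\,{\bf 1}\,,\qquad \partial_\cE\cW=\frac1{TS}\,,
\ee
and the mixed derivatives of $\chi$ with $\nu$ and $\ell$ vanish. The Hessian in $(\nu,\chi,\ell)$ is thus invertible, and $\partial_\cE\cW\ne0$. It follows that (\ref{match}) has a unique solution as a power series in $u$ and $\xi$, as announced in section 2.2.

To find its first terms, we put $\ell=\im\pi+\ell_1$ and count $u$, $\xi$, $z$, $\nu$, $\chi$ and $\ell_1$ as being of first order. The quadratic terms in (\ref{Sigmaexp}) enter only through their difference between the sheets, which is of third order. To second order we then have
\be
\cW=z-\frac\xi{2\pi\im}+\nu\,(\Delta\Lambda_H-\ell_1)-\frac{\xi\,\ell_1}{2\pi^2}-\frac{\im\pi c_n}2\,\nu^2+\frac{\im\pi}4\,\chi^2-\frac12\,\chi\,\Delta\phi_H\,.
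\ee
The stationary point has $\nu=-\xi/(2\pi^2)$ and $\chi=\Delta\phi_H/(\im\pi)$, and $\cW=0$ becomes
\be
z=\frac\xi{2\pi\im}+\frac{(\Delta\phi_H)^2}{4\pi\im}+\frac{\xi\,\Delta\Lambda_H}{2\pi^2}+\frac{\im\,c_n\,\xi^2}{8\pi^3}+\cdots\,.
\ee
We regard $\phi_H$ and $\Lambda_H$ as functions of $S$ and $V$ at fixed total charges, and write $D_S=S\partial_S$ and $D_V=V\partial_V$. To the required order $\Delta=uD_V+\frac{\xi}{2\pi\im}D_S$. The coefficients in (\ref{zexp}) are therefore
\begin{align}
z_{20}&=\frac{(D_V\phi_H)^2}{4\pi\im}\,,\label{c20}\\
z_{11}&=\frac1{4\pi^2}\Big[2D_V\Lambda_H-D_V\phi_H\cdot D_S\phi_H\Big]\,,\label{c11}\\
z_{02}&=\frac{\im}{16\pi^3}\Big[(D_S\phi_H)^2-4D_S\Lambda_H+\frac{2(n-1)}n\Big]\,.\label{c02}
\end{align}
The first of these gives $\zeta/\eta=(D_V\phi_H)^2$, which is the Eling-Oz formula \cite{eo}. The other two determine the third and fourth cumulants from horizon data and the single background integral $\Xi$.

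At zero charge $\Xi=0$, and $\phi_H$ and $T$ depend only on $S/V$. We then have $D_S\phi_H=-D_V\phi_H$, $D_S\Lambda_H=-c_s^2$ and $D_V\Lambda_H=c_s^2-1/n$. Equations (\ref{c11}) and (\ref{c02}) reduce exactly to (\ref{z11}) and (\ref{z02}).

\section{Explicit Examples}

We now apply the general results to three classes of black holes. In the first, (\ref{pde}) can be integrated in closed form. The second has no scale covariance, and the third is charged.

\subsection{Pure Gravity and Its Torus Reductions}

For a conformal plasma, Weyl invariance and dimensional analysis imply $\cE=E\,e^{-u/n-\im\theta(\xi)}$ with $\theta(0)=0$. Equation (\ref{pde}) becomes $2(\pi+\theta)\,\theta'=(n+1)/n$, so that
\be
\theta=\sqrt{\pi^2+\frac{n+1}n\,\xi}\ -\pi\,.\label{conformal}
\ee
This special case can also be read off from the known metric (\ref{kasner}) of pure gravity, after a Weyl rescaling of boundary 2. It serves here as a check. We have $z=-\im n\theta/(n+1)$, and hence $z_{11}=0$ and $z_{02}=\im(n+1)/(8\pi^3n)$. These agree with (\ref{z11}) and (\ref{z02}) for $\zeta=0$ and $c_s^2=1/n$.

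A stronger check is obtained by reducing pure gravity from $n'+2$ to $n+2$ dimensions on a torus. The result is a scalar theory with an exponential potential and $c_s^2=1/n'$, whose holographic dictionary is inherited from the higher dimension \cite{ks}. A strain of the $n$ remaining directions has trace $u$ in the parent theory, and the square of its traceless part there is $\xi+(1/n-c_s^2)u^2$. Thus (\ref{conformal}), with $n\to n'$, gives
\be
\cE=E\,e^{-c_s^2u-\im\theta}\,,\qquad (\pi+\theta)^2=\pi^2+(1+c_s^2)\Big[\xi+\Big(\frac1n-c_s^2\Big)u^2\Big]\,.
\ee
Using $2(\pi+\theta)\,\partial_\xi\theta=1+c_s^2$ and $\partial_u\theta=2(1/n-c_s^2)\,u\,\partial_\xi\theta$, we find that both sides of the $n$-dimensional equation (\ref{pde}) equal $(1+c_s^2+\im\,\partial_u\theta)\,\cE$. The expansion of $z=-\im\theta/(1+c_s^2)$ gives the known value $\zeta/\eta=2(1/n-c_s^2)$ \cite{ks}, together with $z_{11}=0$. The saturation of Buchel's bound in these models is thus equivalent to the absence of a $\tr\sigma^3$ term in the parent theory.

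\subsection{A Relevant Deformation}

Consider a conformal theory with $n=3$, deformed by a scalar operator of dimension three, as for a fermion mass. At high temperature it is known that $\zeta/\eta=\pi(\frac13-c_s^2)$ to leading order in the deformation \cite{yarom}. To the same order, (\ref{z11}) and (\ref{z02}) give
\be
z_{11}=\frac{\pi-2}{4\pi^2}\Big(\frac13-c_s^2\Big)\,,\qquad
z_{02}=\frac{\im}{16\pi^3}\Big[\frac83-(4-\pi)\Big(\frac13-c_s^2\Big)\Big]\,.
\ee
The third cumulant is now non-zero. No cubic or quartic Witten diagram is needed to obtain either coefficient.

\subsection{The Reissner-Nordstr\"om Black Brane}

For $n=2$ and $M=6-\frac14F^2$, the black hole with $N=1$ is
\be
ds^2=\frac{dR^2}{R^2f}-R^2f\,dt^2+VR^2dx^idx^i\,,\qquad A_t=\mu\,(1-v)\,,\qquad v=\frac{R_0}R\,,
\ee
where
\be
f=(1-v)(1+v+v^2-kv^3)\,,\qquad k=\frac{\mu^2}{4R_0^2}\,,\qquad 0\le k<3\,.
\ee
We have $q=\mu R_0V$, $S=4\pi R_0^2V$ and $T=R_0(3-k)/(4\pi)$, so that $k=(2\pi q/S)^2$. The integral in (\ref{LambdaH}) is
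\be
\Xi=-2k\int_0^1\frac{v^2\,dv}{1+v+v^2-kv^3}\,.
\ee
Neither $k$ nor $TV^{1/2}$ depends on $V$ at fixed $S$ and $q$, and hence $z_{20}=z_{11}=0$. Using $D_Sk=-2k$ and $D_S\log R_0=\frac12$ in (\ref{c02}), we obtain
\be
z_{02}=\frac{\im}{16\pi^3}\bigg[3+\frac{8k}{3-k}-16k\int_0^1\frac{v^2(1+v+v^2)\,dv}{(1+v+v^2-kv^3)^2}\bigg]\,.
\ee
For small charge the square bracket is
\be
3+\Big(8\log3+\frac{8\pi}{3\sqrt3}-\frac{40}3\Big)k+{\cal O}(k^2)\,.
\ee
This plasma has $\zeta=0$ and $c_s^2=\frac12$ at every charge, for which the neutral formula (\ref{z02}) would give the constant value 3. The fourth cumulant therefore distinguishes charged from neutral black holes, whereas $\eta/s$ does not.

\section{Conclusion}

We have studied the Noether charges of planar black holes on the Schwinger-Keldysh geometry, in the presence of a finite strain between the two boundaries. The $SL(n)$ charge shows that the generating function of the stress cumulants depends on the shear through a single invariant. For neutral matter, the scaling charge then turns the generalized Smarr relation into the closed equation (\ref{pde}). The connection found in \cite{llp,liu} between the Smarr relation and $\eta/s=1/(4\pi)$ is the lowest order of this equation, and the higher orders give infinitely many further universal identities. They persist with a non-minimally coupled scalar, and for anisotropic black holes with a neutral subspace. For charged black holes we reduced the problem to the stationary point of (\ref{W}), and obtained the third and fourth cumulants explicitly.

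Our statements concern the Taylor coefficients of $\cE$ at leading order in the large $N$ expansion, within the prescription of section 2.2. We have not shown that the homogeneous saddle dominates the amplitude at large strain. The derivation also uses the fact that the Lagrangian is quadratic in the anisotropic part of the extrinsic curvature. It would be interesting to find how higher-derivative terms, which need not have this property, modify (\ref{pde}).

\end{document}
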